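\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Integral toroidal surgeries]{A short proof of the distance bound
for integral toroidal surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teragaito proved that two integral toroidal slopes of a hyperbolic knot in
the $3$-sphere have distance at most four, unless the knot is the
figure-eight knot. We give a short proof. A count of edges shows that, at
distance five, one of the two punctured tori has at most two boundary
components. The faces on the other torus can then be computed by arithmetic
on a circle, and homology excludes the two patterns that remain.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a hyperbolic knot in $S^3$, with tubular neighborhood $N(K)$ and
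exterior $E$. For a slope $\alpha$ on $\partial E$, write
$K(\alpha)=E\cup V_\alpha$ for the result of $\alpha$-surgery, where
$V_\alpha$ is the filling solid torus. We call $\alpha$ \textit{toroidal\/}
if $K(\alpha)$ contains an incompressible torus, and \textit{integral\/} if
it meets the meridian once. Integral slopes are identified with integers as
usual. The minimal intersection number, or \textit{distance\/}, of two such
slopes is then $\Delta(\alpha,\beta)=|\alpha-\beta|$.

Gordon \cite{G} proved that only four hyperbolic manifolds have toroidal
slopes at distance greater than five. The only one with first homology
$\mathbf{Z}$ is the exterior of the figure-eight knot. Starting from this
result, Teragaito \cite{T} obtained the following.

\begin{theorem}[Teragaito]\label{main}
Any two integral toroidal slopes $\alpha,\beta$ of a hyperbolic knot in
$S^3$ other than the figure-eight knot satisfy $\Delta(\alpha,\beta)\le 4$.
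\end{theorem}

The slopes $0$ and $4$ of the hyperbolic twist knots show that the bound is
attained \cite{BW}. The theorem also follows from the later classification
of toroidal fillings at distance four and five by Gordon and Wu
\cite[Theorem 24.4]{GW2}. Distance five is studied for other classes of
manifolds in \cite{GT,T2}, and Valdez-S\'anchez \cite{V} shortened Gordon's
argument for distance at least six. The proofs at distance five rest on long
case analyses of a pair of intersection graphs.

We use the same graphs, and like \cite{T} we begin from Gordon's theorem,
so the task is to exclude distance five. Two changes remove most of the
cases. First, when both graphs have at least four vertices, we count edges
in the graph in which at least half of the edges are positive. This takes a
few lines and replaces Sections 3 and 4 of \cite{T}. Second, when one graph
has two vertices, we do not draw the other graph at all. Its faces are
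orbits of explicit reflections of a circle, and one table of six numbers
handles every number of vertices. This replaces the enumerations in Sections
5 and 6 of \cite{T}. The two patterns that survive correspond to the two
that Teragaito excludes by computing homology groups. The idea of finishing
with homology is his, although our computations are different.

Besides Gordon's theorem, we quote the irreducibility of the fillings,
Gabai's theorem on $0$-surgery, the list of fibered knots of genus one, and
the three standard properties of the graphs in Lemma \ref{standard}. We do
not need the results used in \cite{T} on surgeries on genus one knots and
two-bridge knots, or on surgeries that create Klein bottles.

Section \ref{prelim} sets up the graphs, and Section \ref{generic} treats
the generic case. Sections \ref{one} and \ref{two} treat graphs with one and
two vertices.

\section{Preliminaries}\label{prelim}

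Suppose that Theorem \ref{main} fails for $K$, $\alpha$ and $\beta$. By
\cite[Theorem 1.1]{G}, $|\alpha-\beta|=5$. A reducible slope and a toroidal
slope of a hyperbolic manifold have distance at most three \cite{O,Wu}, so
$K(\alpha)$ and $K(\beta)$ are irreducible.

Among the incompressible tori in $K(\alpha)$, choose $\widehat S$ to meet
$V_\alpha$ in the least number $s$ of meridian disks, and call these
$u_1,\dots,u_s$ in order along $V_\alpha$. Choose
$\widehat T\subset K(\beta)$ and $v_1,\dots,v_t$ in the same way. Since $K$
is hyperbolic, $s,t\ge1$. The punctured tori $S=\widehat S\cap E$ and
$T=\widehat T\cap E$ are incompressible and boundary-incompressible.

If $\widehat S$ separates, then $s$ is even. If it does not, then
$\alpha=0$. In that case $K$ has genus one, because the genus of $K$ is the
least genus of a non-separating closed orientable surface in $K(0)$
\cite[Corollary 8.3]{Ga}. Capping off a Seifert surface then shows that
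$s=1$. At most one of the two slopes is zero. So, after exchanging them if
necessary, \emph{$\widehat T$ separates and $t$ is even}, and one of the
following holds:
\[
s,t\ge4\ \text{ and $s$ is even};\qquad s=1;\qquad s=2.
\]

Give $\partial E$ a flat metric, and make the components of $\partial S$,
and those of $\partial T$, evenly spaced geodesics. Both slopes are
integral, so each of these curves projects homeomorphically to $K$. Orient
them all in the direction of $K$. Then:
\begin{equation}\label{order}
\text{the five points of $\partial u_i\cap\partial v_j$ have the same cyclic
order on both curves.}
\end{equation}

We may assume that $S$ and $T$ are transverse and that every component of
$S\cap T$ is essential in both. The $5st/2$ arcs of $S\cap T$ are the edges
of a graph $G_S$ on $\widehat S$ with fat vertices $u_i$, and of a graph
$G_T$ on $\widehat T$ with fat vertices $v_j$. No disk face has only one
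side, and the interior of a disk face misses the other surface. A
\textit{corner\/} is an arc of the boundary of a vertex between consecutive
endpoints of edges. In $G_S$, an endpoint on $\partial v_j$ has
\textit{label\/} $j$, taken modulo $t$. The labels run through
$1,\dots,t$ five times around each vertex.

The \textit{sign\/} of a vertex records whether its oriented boundary agrees
with a fixed orientation of the torus. On a separating torus the signs
alternate with the index. An edge is \textit{positive\/} if its ends lie on
vertices of the same sign, and \textit{negative\/} otherwise. A
\textit{family\/} is a maximal set of mutually parallel edges. Euler's
formula gives two facts that we use repeatedly. A graph on a torus with $V$
vertices and $N$ edges has at least $N-V$ disk faces, and consequently $G_S$
has at most $3s$ families.

An \textit{$S$-cycle\/} in $G_S$ is a pair of adjacent parallel positive
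edges, each having the labels $i$ and $i+1$ at its ends. We call
$\{i,i+1\}$ its \textit{label pair}.

\begin{lemma}\label{standard}
\begin{itemize}
\item[(1)] \textup{(The parity rule)} An edge is positive in $G_S$ exactly
when it is negative in $G_T$. Thus the two labels of an edge of $G_S$ have
different parity exactly when it is positive.
\item[(2)] A negative family of $G_S$ has at most $t$ edges.
\item[(3)] If $t\ge4$, the middle two of four consecutive parallel positive
edges of $G_S$ do not form an $S$-cycle.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), see \cite[p.~279]{CGLS}. If more than $t$ negative edges are
parallel, then all vertices of $G_T$ have the same sign
\cite[Lemmas 2.1 and 4.2]{G}; see also \cite[Lemma 2.3(1)]{GW1} and
\cite[Lemma 3.2]{V}. This gives (2), as $\widehat T$ separates. Part (3) is
the absence of extended $S$-cycles when $t$ is minimal; see \cite[\S2]{BZ}
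or \cite[Theorem 3.2]{GL}.
\end{proof}

The next two lemmas are essentially those of \cite[Section 2]{T}, which
builds on \cite{Wu}. We include the proofs.

\begin{lemma}\label{klein}
Suppose that $G_S$ has two $S$-cycles with disjoint label pairs. The two
corresponding cycles in $G_T$ cut $\widehat T$ into two annuli, each
containing an odd number of the other $t-4$ vertices.
\end{lemma}

\begin{proof}
Consider the bigon bounded by an $S$-cycle with label pair $\{i,i+1\}$. Its
corners cut the annulus of $\partial E$ between $\partial v_i$ and
$\partial v_{i+1}$ into two rectangles. The bigon and one of these
rectangles form a M\"obius band with boundary in $T$. This boundary curve is
essential in $\widehat T$, since the irreducible toroidal manifold
$K(\beta)$ contains no projective plane. It runs along $\partial v_i$ and
$\partial v_{i+1}$ in the same direction relative to $K$. These vertices
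have opposite signs, so they lie on opposite sides of the curve.

The two $S$-cycles give disjoint M\"obius bands, whose boundaries cut
$\widehat T$ into two annuli. Suppose one annulus contains $n$ of the other
vertices. Together with the bands it forms a Klein bottle which, after a
small isotopy, meets $V_\beta$ in $n+2$ meridian disks. If $n$ were even, we
could replace these disks in consecutive pairs by annuli in $\partial E$.
This would give a closed non-orientable surface in $S^3$, which is
impossible.
\end{proof}

\begin{lemma}\label{positive}
If $t\ge4$, every positive family of $G_S$ has at most $t/2+1$ edges. If
$t=4$, there is a label that occurs at most once among the endpoints of each
positive family.
\end{lemma}

\begin{proof}
Number a positive family $e_1,e_2,\dots$ consecutively, so that $e_i$ has
label $c+i$ at one end and $c'-i$ at the other. By the parity rule $c'-c$ is
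odd. The edges $e_i,e_{i+1}$ form an $S$-cycle exactly when
$2i+1\equiv c'-c\pmod t$. The solutions $i$ form one residue class modulo
$t/2$.

Suppose there are at least $t/2+2$ edges. Lemma \ref{standard}(3) excludes
$2\le i\le t/2$, so $i=1$ and $i=t/2+1$ are solutions. Shift the labels so
that $e_i$ has labels $i$ and $3-i$. The two $S$-cycles have the disjoint
label pairs $\{1,2\}$ and $\{t/2+1,t/2+2\}$. In $G_T$, the edges
$e_3,\dots,e_{t/2}$ join the other $t-4$ vertices in pairs and miss both
cycles. This contradicts Lemma \ref{klein}.

Let $t=4$. By Lemma \ref{klein}, no two label pairs of $S$-cycles are
disjoint, so some label $j$ lies in none of them. A positive family has at
most three edges, so $j$ occurs at most once at each end. If
$j\equiv c+i\equiv c'-k$, then $i+k\equiv c'-c$ is odd. Hence $|i-k|=1$, and
$e_i,e_k$ form an $S$-cycle with label $j$, a contradiction.
\end{proof}

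When $\widehat S$ separates, all three lemmas also hold with $S$ and $T$
exchanged.

\section{The generic case}\label{generic}

\begin{proposition}\label{pgeneric}
The case $s,t\ge4$ does not occur.
\end{proposition}

\begin{proof}
Each edge is positive in exactly one graph. By symmetry we may assume that
the number $P$ of positive edges of $G_S$ is at least $5st/4$. Let $G_S$
have $N_+$ positive and $N_-$ negative families, so that $N_++N_-\le3s$.
Counting negative edges gives $5st/2-P\le tN_-\le t(3s-N_+)$. Therefore, by
Lemma \ref{positive},
\[
tN_+\le P+\frac{st}{2}\le\frac75P\le\frac75\Bigl(\frac t2+1\Bigr)N_+ .
\]
So $3t\le14$, that is, $t=4$.

Take the label supplied by Lemma \ref{positive}. It occurs $5s$ times in
$G_S$. It occurs at most once in each positive family, and at most twice in
each negative family. Hence $5s\le N_++2N_-\le6s-N_+$, so $N_+\le s$. Then
$P\le3s$, whereas $P\ge5st/4=5s$.
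\end{proof}

\section{The case that $s=1$}\label{one}

\begin{proposition}\label{pone}
The case $s=1$ does not occur.
\end{proposition}

\begin{proof}
Here $S$ is a Seifert surface of genus one. The $5t/2$ edges of $G_S$ are
positive and lie in at most three families. If $t\ge4$, then
$5t/2\le3(t/2+1)$, which is false. So $t=2$.

Number the ten endpoints in order along $\partial S$ by $\mathbf Z/10$. The
ends of the families occur in the cyclic order $X,Y,Z,X,Y,Z$, where a family
may be empty. Every edge joins an even point to an odd one. So if $X$ is not
empty, then $|Y|+|Z|$ is even and $|X|$ is odd; likewise for $Y$ and $Z$.
The sizes are therefore $5,0,0$ or $3,1,1$. After a shift of the numbering,
the edges are respectively
\[
\{0,9\},\{1,8\},\{2,7\},\{3,6\},\{4,5\}\quad\text{or}\quad
\{0,7\},\{1,6\},\{2,5\},\{3,8\},\{4,9\}.
\]
By \eqref{order}, and because $v_1,v_2$ have opposite signs, the boundary of
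a face of $G_T$ runs along corners from $x$ to $x+2$ for even $x$, and from
$x$ to $x-2$ for odd $x$. In the first case this traces a single closed
curve. In the second it traces three, two of which pass through $4,6,1,9$
and $6,8,3,1$. Now $G_T$ has at least $5-2=3$ disk faces. So the second case
holds, and these two curves bound disks.

Cut $E$ along $S$, leaving two copies $S_+$ and $S_-$, named so that the
corners $[4,6]$ and $[6,8]$ run from $S_+$ to $S_-$. The first disk is a
rectangle joining $\{4,9\}\subset S_+$ to $\{1,6\}\subset S_-$. The second
joins $\{1,6\}\subset S_+$ to $\{3,8\}\subset S_-$. In each of $S_\pm$ the
two arcs are not parallel, so they cut it into a disk. Cutting along the two
rectangles thus leaves a manifold bounded by a sphere, which is a ball.
Hence $E$ cut along $S$ is $S\times I$ (compare \cite[Lemma 3.3]{V}). So $K$
is fibered of genus one, and is a trefoil or the figure-eight knot
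\cite[Chapter 5]{BuZ}. Both are excluded by hypothesis.
\end{proof}

\section{The case that $s=2$}\label{two}

Up to homeomorphism, the families of a graph with two vertices are carried
by the following model \cite[Lemma 5.2]{G}, \cite[Lemma 4.2]{GW1}. Take
$\widehat S=\mathbf R^2/\mathbf Z^2$, with $u_1$ at $(0,0)$ and $u_2$ at
$(\frac12,\frac12)$. There is a family of horizontal loops at each vertex,
and there are four negative families $A,B,C,D$, possibly empty, along the
diagonals from $(0,0)$ to $(\pm\frac12,\pm\frac12)$. The cyclic order around
$u_1$ is
\[
A,\quad B,\quad\text{loops},\quad C,\quad D,\quad\text{loops}.
\]
Both vertices have degree $5t$, so they carry the same number $p$ of loops.

We may assume that
\begin{equation}\label{loops}
t/2\le p\le t/2+1 .
\end{equation}
The lower bound follows from Lemma \ref{standard}(2). For $t\ge4$ the upper
bound is Lemma \ref{positive}. For $t=2$, each of the ten edges is a loop in
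exactly one graph, so we get $p\le2$ by exchanging $S$ and $T$ if necessary.
In that case $G_T$ has $5-p\ge3$ parallel loops at each vertex. Put
$\delta=2p-t\in\{0,2\}$.

\subsection{Coordinates}

Identify $\partial u_1$ with $\mathbf R/10t\mathbf Z$ so that the endpoints
of edges are the odd integers. Two endpoints have labels of the same parity
exactly when they are congruent modulo $4$, and the same label exactly when
they are congruent modulo $2t$.

The half-turn $z\mapsto(\frac12,\frac12)-z$ exchanges the vertices and may
be assumed to preserve $G_S$. Write $x'\in\partial u_2$ for the image of
$x\in\partial u_1$. Each $X\in\{A,B,C,D\}$ occupies an interval of
$\partial u_1$ of length $2|X|$, which we also denote by $X$. Let $m_X$ be
its midpoint. The half-turn reverses the order of the edges in $X$, so
\begin{equation}\label{edge}
\text{the edge of $X$ at $x$ joins $x$ to $(2m_X-x)'$.}
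\end{equation}

Color the two sides of $S$ in $E$ black and white. Each corner of $G_T$
crosses the black or the white annulus of $\partial E-\partial S$. The
half-turn preserves the orientation of $\widehat S$, and $u_1,u_2$ have
opposite signs. Hence the coordinates on $\partial u_1$ and $\partial u_2$
run in opposite directions on $\partial E$. So there are residues $b,w$
modulo $10t$ such that
\begin{equation}\label{corner}
\text{black corners join $x$ to $(b-x)'$, and white corners join $x$ to
$(w-x)'$.}
\end{equation}
A black corner followed by a white one leads from $x$ to $x+w-b$. By
\eqref{order}, this is a nearest point of $\partial u_1$ with the same
label. Thus
\begin{equation}\label{shift}
b-w\equiv\pm2t .
\end{equation}
Congruences are modulo $10t$ unless stated otherwise.

A \textit{circuit\/} is a boundary component of a face of $G_T$. It
alternates between edges and corners of one color, and every edge lies in
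one circuit of each color. An edge of $X$ followed by a black corner leads
\begin{equation}\label{step}
\text{from }\ x\ \text{ to }\ x+b-2m_X ,
\end{equation}
and the same holds for white with $w$ in place of $b$. These translations
refine the usual permutation of labels associated to a family
(see \cite{G,GW1}).

\begin{lemma}\label{sizes}
We may assume that $|A|=|B|=|C|=t$ and $|D|=t-\delta$.
\end{lemma}

\begin{proof}
The four sizes are at most $t$ and add up to $4t-\delta$. By \eqref{step}
and the parity rule, $2m_X\equiv b\pmod4$ for each non-empty $X$. If two of
the sizes were $t-1$, all four families would be non-empty, so all four
midpoints would have the same parity. But consecutive midpoints differ by
$|X|+|Y|$ or $|X|+|Y|+2p$, so all four sizes would have the same parity, a
contradiction. Hence three sizes equal $t$. The reflections of the model in
the coordinate axes permute $A,B,C,D$ transitively, so we may call the
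remaining family $D$.
\end{proof}

Put the origin between $A$ and $B$. Then
\[
A=(-2t,0),\quad B=(0,2t),\quad C=(3t+\delta,5t+\delta),\quad
D=(5t+\delta,7t-\delta),
\]
with midpoints $-t$, $t$, $4t+\delta$ and $6t$. The loops join $-x$ to $x$,
and $(-x)'$ to $x'$, for odd $x$ with $2t<x<3t+\delta$. Together with
\eqref{edge} and \eqref{corner}, this determines every circuit from $b$ and
$w$.

\subsection{Counting faces}

The positive edges of $G_T$ are those of $A,B,C,D$. Call a circuit or a disk
face of $G_T$ \textit{positive\/} if it has only such edges. The following
count is similar to \cite[Lemma 2.10]{GW2}.

\begin{lemma}\label{count}
$G_T$ has at least $3t-\delta$ positive disk faces, and at least
$2t-\delta$ of them are bigons.
\end{lemma}

\begin{proof}
Let $G_T^+$ consist of the $t$ vertices and the $4t-\delta$ positive edges
of $G_T$. It has $n\ge3t-\delta$ disk faces. The boundary of such a face is
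connected, so it meets vertices of one sign only. The face therefore
contains no negative edge, and is a face of $G_T$.

Every label occurs on a loop at $u_1$, so every vertex of $G_T$ meets a
negative edge. Hence at least $t$ of the $8t-2\delta$ corners of $G_T^+$ lie
in no disk face. If $k$ of the disk faces are bigons, then
$2k+3(n-k)\le7t-2\delta$. This gives $k\ge2t-\delta$.
\end{proof}

\begin{lemma}\label{bigons}
The edges of a black positive bigon lie in distinct families $X,Y$ with
$b\equiv m_X+m_Y$. The same holds for white bigons and $w$. These sums are
\[
\begin{array}{c|cccccc}
X,Y & A,B & C,D & A,C & A,D & B,C & B,D\\ \hline
m_X+m_Y & 0 & \delta & 3t+\delta & 5t & 5t+\delta & 7t
\end{array}
\]
\end{lemma}

\begin{proof}
Let the two edges start at $x\in X$ and $y\in Y$, and put $r=b-m_X-m_Y$. By
\eqref{step}, $y\equiv x+b-2m_X$ and $x\equiv y+b-2m_Y$. Hence $2r\equiv0$
and $y-m_Y\equiv(x-m_X)+r$. Both $|x-m_X|$ and $|y-m_Y|$ are less than $t$,
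so $r\not\equiv5t$, and therefore $r\equiv0$. If $X=Y$, this would give
$x=y$.
\end{proof}

Note that a pair $X,Y$ accounts for at most $\min(|X|,|Y|)$ bigons of a
given color. When listing circuits, we write $\to$ for an edge and
$\dashrightarrow$ for a corner.

\subsection*{Case 1. $\delta=0$}

\begin{lemma}\label{bw0}
We may assume that $b=5t$ and $w=3t$.
\end{lemma}

\begin{proof}
There are at least $2t$ positive bigons. The values $3t$ and $7t$ allow at
most $t$ each, and by \eqref{shift} $b$ and $w$ cannot both be among them.
So, after exchanging colors if necessary, $b$ is $0$ or $5t$.

Suppose $b=0$. Then $w\equiv2t\equiv2m_B\equiv2m_D$ or
$w\equiv-2t\equiv2m_A\equiv2m_C$. By \eqref{step}, each edge in two of the
families forms a white circuit of length one, which bounds no disk face. So
the white positive disk faces use at most $2t$ edges, and none is a bigon by
Lemma \ref{bigons}. There are thus at most $2t/3$ of them. There are at most
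$4t/2$ black ones. The total is less than $3t$, contrary to Lemma
\ref{count}.

Hence $b=5t$, and $w$ is $3t$ or $7t$. The substitution $x\mapsto-x$, with
$A\leftrightarrow B$ and $C\leftrightarrow D$, exchanges these two
possibilities.
\end{proof}

\begin{proposition}\label{pzero}
The case $\delta=0$ does not occur.
\end{proposition}

\begin{proof}
By \eqref{step}, there are $t$ black circuits of length two between $A$ and
$D$, another $t$ between $B$ and $C$, and $t$ white ones between $A$ and
$C$. For each of the $t/2$ odd integers $x\in(2t,3t)$ there is also a black
circuit
\begin{equation}\label{black}
-x\to x\dashrightarrow(5t-x)'\to(x-5t)'\dashrightarrow-x ,
\end{equation}
whose edges are loops of $G_S$, and a white circuit
\begin{equation}\label{white}
\begin{split}
-x&\to x\dashrightarrow(3t-x)'\xrightarrow{B}x-t\dashrightarrow
(4t-x)'\xrightarrow{B}x-2t\dashrightarrow(5t-x)'\\
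&\to(x-5t)'\dashrightarrow8t-x\xrightarrow{D}(4t+x)'\dashrightarrow
9t-x\xrightarrow{D}(3t+x)'\dashrightarrow-x .
\end{split}
\end{equation}
These $4t$ circuits use all $10t$ corners. Since $G_T$ has at least
$5t-t=4t$ disk faces, each of them bounds a disk face.

Direct the edges of $A,B,D$ from $u_1$ to $u_2$. One edge from each of these
families cuts $S$ into a disk, so $[A],[B],[D]$ is a basis of
$H_1(S,\partial S)$. The loop from $-x$ to $x$ has class $[A]-[B]$, and the
loop from $(-x)'$ to $x'$ has the opposite class. So the edges of
\eqref{black} and of \eqref{white} add up to
\begin{equation}\label{classes}
2([A]-[B])\qquad\text{and}\qquad2([A]-2[B]+[D]).
\end{equation}

Since $\alpha$ is integral, $\partial S$ bounds an annulus $R\subset N(K)$
with core $K$. Then $F=S\cup R$ is a closed surface of genus two in $S^3$,
on which $K$ is non-separating. Both colored annuli of $\partial E$ are
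parallel to $R$. Pushing the corners onto $R$ turns \eqref{black} and
\eqref{white} into simple closed curves on $F$ that bound disks on opposite
sides of $F$. Their classes in
\[
H_1(F)/\langle[K]\rangle=H_1(F,R)=H_1(S,\partial S)
\]
are given by \eqref{classes}. These classes are non-zero, so both curves are
non-separating, and hence non-zero in $H_1(F;\mathbf Z/2)$. The classes are
also divisible by two, so both curves equal $[K]$ in $H_1(F;\mathbf Z/2)$.

Thus the non-zero class $[K]$ vanishes modulo two on both sides of $F$. As
$H_2(S^3;\mathbf Z/2)=0$, this contradicts the Mayer--Vietoris sequence.
\end{proof}

\subsection*{Case 2. $\delta=2$}

\begin{lemma}\label{bw2}
We have $t=2$, and we may assume that $b=12$ and $w=8$.
\end{lemma}

\begin{proof}
The six sums $0,2,3t+2,5t,5t+2,7t$ are distinct, so there are at most $t$
positive bigons of each color. Both colors occur. For $t\ge4$ this follows
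from $2t-2>t$, and for $t=2$ from the three parallel loops of $G_T$. By
\eqref{shift}, $\{b,w\}$ is therefore $\{5t,7t\}$ or $\{5t+2,3t+2\}$. The
first allows at most $2|D|=2t-4$ positive bigons, contrary to Lemma
\ref{count}. So we may take $b=5t+2$ and $w=3t+2$.

We now list the positive circuits using \eqref{step}. For black, $B$ and $C$
form $t$ circuits of length two. The interval $A$ is moved by $7t+2$ to
$(5t+2,7t+2)$, which meets only $D$ and loops, and $D$ is moved by $3t+2$
into $A$. Any other black positive circuit would thus alternate between $A$
and $D$, advancing by $4$ inside the interval $A$ at each return. It could
never close up.

For white, $A$ and $C$ form $t$ circuits of length two. Both $B$ and $D$ are
moved by $t+2$. The image $(t+2,3t+2)$ of $B$ meets only $B$ and loops, and
the image $(6t+4,8t)$ of $D$ meets only $D$ and loops. Any other white
positive circuit would advance inside one of these intervals at each step,
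and could never close up either.

So there are only $2t$ positive circuits. Lemma \ref{count} gives
$2t\ge3t-2$, that is, $t=2$.
\end{proof}

\begin{proposition}\label{ptwo}
The case $\delta=2$ does not occur.
\end{proposition}

\begin{proof}
The coordinates are now taken modulo $20$. The endpoints of $A$, $B$ and $C$
on $u_1$ are $\{-3,-1\}$, $\{1,3\}$ and $\{9,11\}$. The family $D$ is empty,
and the loops end at $\pm5$ and $\pm7$. The circuits are the four of length
two found above, together with
\begin{align*}
\text{black:}&\quad-3\xrightarrow{A}(-1)'\dashrightarrow-7\to7
\dashrightarrow5'\to(-5)'\dashrightarrow-3,\\
\text{white:}&\quad3\xrightarrow{B}1'\dashrightarrow7\to-7
\dashrightarrow(-5)'\to5'\dashrightarrow3,
\end{align*}
and the images of these two under $x\leftrightarrow x'$. These eight
circuits use all twenty corners. As $G_T$ has at least eight disk faces,
they all bound disks.

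Let $\omega$ be a closed $1$-form on $E$ that represents linking number with
$K$ and is translation invariant on $\partial E$. Its integral over each of
the ten corners on $\partial u_1$, in the direction of increasing $x$, is a
constant $h$. On $\partial u_2$ the corresponding constant is $-h$. Its
integral over each corner of $G_T$ is a constant $g$, if black corners are
directed from $u_1$ to $u_2$ and white corners from $u_2$ to $u_1$. We have
$10|h|=|\alpha|$ and $10|g|=|\beta|$.

We apply Stokes' theorem to disk faces, first in $G_S$. The bigons show that
the two edges of $X\in\{A,B,C\}$, directed from $u_1$ to $u_2$, have the
same integral $\varphi_X$. Let $\lambda_x$ and $\lambda'_x$ be the integrals
over the loops from $-x$ to $x$ and from $(-x)'$ to $x'$. The two triangles
bounded by $A$, $B$ and a loop, and the two bigons between loops, give
\[
\lambda_5=-\lambda_5'=\varphi_A-\varphi_B+h,\qquad
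\lambda_7=-\lambda_7'=\lambda_5+2h .
\]
Put $\Lambda=\lambda_5+\lambda_7=2(\varphi_A-\varphi_B)+4h$. In $G_T$, the
black and white bigons and the two displayed triangles give
\[
\varphi_B+\varphi_C=2g,\qquad\varphi_A+\varphi_C=-2g,\qquad
\varphi_A+\Lambda=g,\qquad\varphi_B-\Lambda=-g .
\]
The first two equations give $\varphi_B-\varphi_A=4g$, so
$\Lambda=4h-8g$. The last two then give $4g=2\Lambda-2g=8h-18g$. Hence
$11g=4h$, and $11|\beta|=4|\alpha|$. So $|\alpha|=11n$ and $|\beta|=4n$ for
an integer $n$, and $|\alpha-\beta|$ is $7n$ or $15n$. Neither equals $5$.
\end{proof}

Propositions \ref{pgeneric}, \ref{pone}, \ref{pzero} and \ref{ptwo} exclude
every case listed in Section \ref{prelim}. This proves Theorem \ref{main}.

\end{document}
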